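\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,amsfonts,hyperref,url}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\x}{\mathfrak{x}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\cl}{\mathrm{cl}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pt}{Pt}
\DeclareMathOperator{\Seg}{Seg}
\DeclareMathOperator{\ded}{ded}
\renewcommand{\phi}{\varphi}

\title{A Nullstellensatz for power series over Pr\"ufer domains}
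\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The content of a power series tells us whether it lies in a finitely generated ideal extended from the coefficient ring. We treat arbitrary finitely generated ideals. If $R$ is a Pr\"ufer domain and a series lies in such an ideal $I$ of $R[\![X_1,\dotsc,X_n]\!]$ at every point of the open unit polydisc, we show that its $(2n+4)$th power lies in $I$. This yields a description of all the prime ideals of the power series ring. Over a complete valuation ring of rank one we prove a sharper division theorem, and we deduce the ultrametric corona conjecture of Escassut and Ma\"inetti in every dimension. We then show that a power series ring over any ring either is an SFT ring or has a chain of more than continuum many primes. Over a nondiscrete valuation ring of rank one, we determine exactly which chains occur, and hence the Krull dimension. We also describe the primes of Fontaine's ring $\Ainf$.
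\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a commutative ring and $J$ a finitely generated ideal of $R$. A power series lies in $JR[\![X]\!]$ exactly when its coefficients lie in $J$. Epstein and Shapiro \cite[\S4]{ES} start from this fact to study $R\to R[\![X]\!]$ by means of the content function of Ohm and Rush \cite{OR}. For a valuation ring $V$ that is not a field, they prove that $V[\![X]\!]$ is an Ohm-Rush algebra if and only if the value group is $\Z$ or $\R$. In that case content is multiplicative, and primes extend to primes.

Content sees only extended ideals, however, and these are a very small part of the ideal theory of $R[\![X]\!]$. Arnold \cite{Arn} showed that $R[\![X]\!]$ has infinite dimension unless $R$ is an \emph{SFT ring} (see Definition~\ref{def:sft}). In particular this happens for every nondiscrete valuation ring $V$ of rank one, although $V$ has just two primes. Coykendall \cite{Coy} showed that the SFT property does not suffice for finite dimension. Kang and Park \cite{KP} found uncountable chains of primes in $V[\![X]\!]$, and Toan and Kang \cite{TK} found chains of cardinality $2^{\aleph_1}$ over every non-SFT domain. Lang and Ludwig \cite{LL} and Du \cite{Du} obtained infinite and uncountable chains in Fontaine's ring $\Ainf$, the analogue of $V[\![X]\!]$ in mixed characteristic. All these results construct particular primes; they do not describe the spectrum. The usual finiteness tools are seldom available, since $V[\![X]\!]$ is coherent only when $V$ is almost maximal with value group $\R$ \cite{Wang, AJW}.

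The same ring appears in non-Archimedean analysis. If $V$ is complete with fraction field $K$, then $V[\![X_1,\dotsc,X_n]\!]\otimes_VK$ is the algebra of bounded analytic functions on the open unit polydisc. Finitely many such functions that are jointly bounded away from zero generate the unit ideal, by theorems of van der Put \cite{vdP} for $n=1$ and Bartenwerfer \cite{Bar} in general. Over the complex numbers, the corresponding statement is equivalent to the density of the polydisc in the spectrum of the algebra. Over $K$ there are many multiplicative seminorms whose kernel is not maximal, and density is a further question. Escassut and Ma\"inetti \cite{EM} stated it as a conjecture, for $n=1$ and $K$ algebraically closed. See \cite{Esc} for seminorms with maximal kernel and \cite{Ara} for a study of others. To our knowledge the conjecture has remained open.

In this paper we prove a Nullstellensatz for power series in any finite number of variables over any Pr\"ufer domain, with an exponent that depends only on the number of variables (see Theorem~\ref{thm:null}). It follows that every prime ideal is given by an ultrafilter on the polydisc together with an order of vanishing (see Theorem~\ref{thm:spec}). The same holds for $\Ainf$ (see Theorem~\ref{thm:ainf}). The method is to apply the Brian\c{c}on-Skoda theorem of Lipman and Sathaye \cite{LS} to all truncations. Its exponent does not depend on the truncation, so one can pass to the limit. Over a complete valuation ring of rank one almost nothing is lost in the limit (see Theorem~\ref{thm:division}), and this proves the corona conjecture for all $n$ (see Theorem~\ref{thm:corona}).

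Finally, we return to Krull dimension. For an arbitrary ring $R$, we show that either $R[\![X_1,\dotsc,X_n]\!]$ is itself an SFT ring, or its spectrum contains the chain of cuts of every linear order of cardinality $\cc=2^{\aleph_0}$ (see Theorem~\ref{thm:dichotomy}). This weakens the hypothesis and strengthens the conclusion of the theorems of Arnold and Toan-Kang. When $R$ is a nondiscrete valuation ring of rank one, of any cardinality, the Nullstellensatz shows that every chain of primes embeds in such a chain of cuts. This determines the dimension without any set-theoretic hypothesis (see Theorem~\ref{thm:dim}).

\section{Basics}

Rings are commutative with identity, and ``complete'' includes ``separated''. Fix $n\geq 1$ and write $X$ for $X_1,\dotsc,X_n$. In $S=R[\![X]\!]$ we let $\x=(X_1,\dotsc,X_n)$, and $f_{<N}$ denotes the sum of the terms of $f$ of degree less than $N$.

\begin{defn}
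A \emph{real valuation} on a ring $A$ is a function $w\colon A\to[0,\infty]$ with $w(0)=\infty$, $w(1)=0$,
\[
w(ab)=w(a)+w(b),\quad\text{and}\quad w(a+b)\geq\min\{w(a),w(b)\}.
\]
For a finitely generated ideal $I$, let $w(I)$ be the minimum of $w$ on $I$, or equivalently on a finite generating set. If $A$ is complete with respect to a finitely generated ideal $\x$, a \emph{point} of $A$ is a real valuation with $w(\x)>0$. The set of points is denoted $\Pt(A)$.
\end{defn}

A point of $S$ satisfies $w(f)=\lim_N w(f_{<N})$. Conversely, this formula extends to $S$ any real valuation on $R[X]$ that is positive on the variables. One should think of $\Pt(S)$ as the open unit polydisc over $R$, and of $w(h)\geq w(I)$ as saying that $h$ lies in $I$ at $w$.

Write $I^{\cl}=\bigcap_m(I+\x^m)$ for the closure of an ideal $I$. Finitely generated ideals need not be closed, but they are nearly so. The following is a variant of a known nilpotence property of derived complete rings \cite[More on Algebra]{Stacks}.

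\begin{lemma}\label{lem:closure}
Let $A$ be complete with respect to an ideal $\x$, and let $I$ be a finitely generated ideal. Then $(I^{\cl})^2\subseteq I$.
\end{lemma}

\begin{proof}
Let $I=(f_1,\dotsc,f_r)$ and $a,b\in I^{\cl}$. Choose $a_m\in I$ with $a-a_m\in\x^m$ and $a_0=0$. Then
\[
(a_{m+1}-a_m)b\in(I\cap\x^m)(I+\x^m)\subseteq\x^mI,
\]
so $(a_{m+1}-a_m)b=\sum_ic_{mi}f_i$ with $c_{mi}\in\x^m$. Summing over $m$ gives $ab=\sum_i(\sum_mc_{mi})f_i\in I$.
\end{proof}

Next we observe that real valuations detect integral dependence, provided one allows a margin.

\begin{lemma}\label{lem:real}
Let $J$ be a finitely generated ideal of a domain $A$, let $h\in A$, let $l$ be a positive integer, and let $\lambda>l$ be real. If $w(h)\geq\lambda w(J)$ for every real valuation $w$ on $A$, then $h$ is integral over $J^l$.
\end{lemma}

\begin{proof}
Suppose not. By the valuative criterion \cite[\S6.8]{HS}, there is a valuation $\nu$ on the fraction field, nonnegative on $A$, with $\nu(h)<l\nu(J)$. Let $H$ be the convex subgroup of the value group generated by $\nu(h)$. If $H\neq0$, let $\rho\colon H\to\R$ be the order-preserving homomorphism with $\rho(\nu(h))=1$; if $H=0$, let $\rho=0$. Put $w(a)=\rho(\nu(a))$ when $\nu(a)\in H$, and $w(a)=\infty$ otherwise. This is a real valuation on $A$. If $H=0$, then $w(h)=0$ and $w(J)=\infty$. If $H\neq0$, then $w(h)=1$ and $w(J)\geq1/l$. Both cases contradict the hypothesis.
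\end{proof}

We use the Brian\c{c}on-Skoda theorem in the following form.

\begin{thm}[Lipman-Sathaye \cite{LS}; see {\cite[\S13.3]{HS}}]\label{thm:LS}
Let $J$ be an ideal generated by $r$ elements in a regular Noetherian ring, and let $k\geq1$. Then every element integral over $J^{r+k-1}$ lies in $J^k$.
\end{thm}

A standard consequence of de Jong's theorem makes this available over valuation rings.

\begin{lemma}\label{lem:dJ}
Let $O$ be a valuation ring with algebraically closed fraction field. Then every finite subset of $O$ lies in a regular subring of finite type over $\Z$.
\end{lemma}

\begin{proof}
Let $A$ be the subring generated by the given set. By \cite[Theorems 4.1 and 8.2]{dJ}, there is a proper, dominant, generically finite map $Y\to\Spec A$ with $Y$ regular and integral. The function field of $Y$ embeds over $A$ in the fraction field of $O$. By properness this embedding extends to a map $\Spec O\to Y$, which factors through an affine open set because $O$ is local. The coordinate ring of that open set is the required subring.
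\end{proof}

The next proposition is probably known to experts.

\begin{prop}\label{pr:BS}
Let $R$ be a Pr\"ufer domain, $J$ a finitely generated ideal of $R[X]$, and $k\geq1$. Then every $h\in R[X]$ that is integral over $J^{n+k}$ lies in $J^k$.
\end{prop}

\begin{proof}
By localizing, we may assume that $R$ is a valuation ring. Any valuation ring dominating $R$ is faithfully flat over it, so we may also assume that the fraction field of $R$ is algebraically closed. It suffices to show that $h\in J^kC$, where $(C,\n)$ is the localization of $R[X]$ at a maximal ideal. The field $C/\n$ is infinite, since every nonconstant monic polynomial over $R$ has a root in $R$.

Let $J$ be generated by finitely many polynomials of degree at most $d$. Their $i$-fold products span a finitely generated torsion-free $R$-module of rank at most $(di+1)^n$. Such a module is free, so $J^i$ has at most $(di+1)^n$ generators. Hence the standard graded $C/\n$-algebra $\bigoplus_iJ^iC/\n J^iC$ has dimension at most $n+1$. By Noether normalization and Nakayama's lemma, there is an ideal $J'\subseteq JC$ with $n+1$ generators such that $J^{i+1}C=J'J^i$ for large $i$. Thus $h$ is integral over $(J')^{n+k}$.

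By Lemma~\ref{lem:dJ}, every finite subset of $C$ lies in a regular Noetherian subring of the form $R_0[X][1/s]$. Choose one that contains $h$, the generators of $J'$, and all the elements needed to write an equation of integral dependence. Theorem~\ref{thm:LS}, applied there, gives $h\in(J')^k\subseteq J^kC$.
\end{proof}

\section{The Nullstellensatz}\label{sec:null}

We first solve the membership problem up to closure.

\begin{prop}\label{pr:approx}
Let $R$ be a Pr\"ufer domain, $I$ a finitely generated ideal of $S=R[\![X]\!]$, and $h\in S$. Let $k\geq1$ be an integer and $\lambda>n+k$ a real number. If $w(h)\geq\lambda w(I)$ for all $w\in\Pt(S)$, then $h\in(I^k)^{\cl}$.
\end{prop}

\begin{proof}
Let $I=(f_1,\dotsc,f_r)$ and fix $N\geq1$. Let $J\subseteq R[X]$ be generated by the $(f_i)_{<N}$ and the monomials of degree $N$, so that $JS=I+\x^N$. Let $h'=h_{<M}$, where $M\geq\lambda N$.

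Let $w$ be a real valuation on $R[X]$. If some $w(X_i)$ is zero, then $w(J)=0$. Otherwise $w$ extends to a point of $S$, and
\[
w(h')\geq\min\{w(h),Mw(\x)\}\geq\lambda\min\{w(I),Nw(\x)\}=\lambda w(J).
\]
So $w(h')\geq\lambda w(J)$ in either case. By Lemma~\ref{lem:real} and Proposition~\ref{pr:BS}, $h'\in J^k$. Hence $h\in I^k+\x^N$.
\end{proof}

\begin{thm}\label{thm:null}
Let $R$ be a Pr\"ufer domain, $I$ a finitely generated ideal of $S=R[\![X_1,\dotsc,X_n]\!]$, and $h\in S$. If $w(h)\geq w(I)$ for all $w\in\Pt(S)$, then
\[
h^{2n+4}\in I.
\]
Consequently, $h\in\sqrt I$ if and only if there is a constant $c>0$ with $w(h)\geq c\,w(I)$ for all $w\in\Pt(S)$.
\end{thm}

\begin{proof}
Proposition~\ref{pr:approx}, with $k=1$ and $\lambda=n+2$, gives $h^{n+2}\in I^{\cl}$. Now use Lemma~\ref{lem:closure}. In the last statement, ``only if'' is clear, and ``if'' follows on replacing $h$ by a power.
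\end{proof}

We can now list the prime ideals. The form of the answer is modeled on the classical case of entire functions \cite{Hen}.

\begin{defn}
Let $\U$ be an ultrafilter on a set of real valuations on a ring $A$, and let $\R^{\U}$ be the corresponding ultrapower of the ordered group $\R$. For $f\in A$, let $f^{\U}\in\R^{\U}\cup\{\infty\}$ be the class of the function $w\mapsto w(f)$. For a convex subgroup $H$ of $\R^{\U}$, set
\[
P(\U,H):=\{f\in A\mid f^{\U}\notin H\}.
\]
\end{defn}

\begin{thm}\label{thm:spec}
Let $R$ be a Pr\"ufer domain and $S=R[\![X_1,\dotsc,X_n]\!]$. The prime ideals of $S$ are exactly the sets $P(\U,H)$, where $\U$ is an ultrafilter on $\Pt(S)$ and $H$ is a convex subgroup of $\R^{\U}$.
\end{thm}

\begin{proof}
Since $f\mapsto f^{\U}$ is a nonnegative valuation, each $P(\U,H)$ is a prime ideal. Conversely, let $P$ be prime. For $f\in P$ and $g\notin P$, put
\[
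E(f,g)=\{w\in\Pt(S)\mid w(g)<w(f)\}.
\]
Given finitely many pairs $(f_i,g_i)$, let $I$ be generated by the $f_i$ and let $g=\prod g_i$. Then $g\notin\sqrt I$, so by Theorem~\ref{thm:null} some point $w$ has $w(g)<w(I)$. This point lies in every $E(f_i,g_i)$. Hence some ultrafilter $\U$ contains all the sets $E(f,g)$.

Now $g^{\U}<f^{\U}$ whenever $f\in P$ and $g\notin P$. In particular $g^{\U}\neq\infty$. As $S\setminus P$ is multiplicatively closed,
\[
H=\{\gamma\in\R^{\U}\mid |\gamma|\leq g^{\U}\text{ for some }g\notin P\}
\]
is a convex subgroup, and $P=P(\U,H)$.
\end{proof}

\begin{example}
Let $(V,\m)$ be a valuation ring of rank one with valuation $v$, and let $n=1$. Two content functions are compared in \cite[\S4]{ES}. The series whose Ohm-Rush content is proper form the ideal $\m V[\![X]\!]$, and the series whose coefficients generate a proper ideal form $\m[\![X]\!]$. These two primes come from one ultrafilter. Namely, for $t>0$ let
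\[
w_t\Bigl(\sum a_iX^i\Bigr)=\min_i\,(v(a_i)+it),
\]
and let $\U$ contain $\{w_t\mid t<\epsilon\}$ for every $\epsilon>0$. If $H$ is the group of infinitesimals, then $P(\U,H)=\m V[\![X]\!]$. If $H$ is the convex subgroup generated by $X^{\U}$, then $P(\U,H)=\m[\![X]\!]$.
\end{example}

\begin{example}
Theorem~\ref{thm:null} fails over general domains, even in dimension one. Let $F$ be a field, let $p_j$ be the $j$th prime number, and let
\[
R=F[y,a_1,a_2,\dotsc]/(a_j^{p_j}-y^{p_j+1}\mid j\geq1).
\]
This ring is free and integral over $F[y]$. It is a domain, because the $a_j$ generate field extensions of $F(y)$ of coprime degrees. Let $n=1$ and $h=\sum_ja_jX^j$. At every point we have $w(a_j)\geq w(y)$ for all $j$, so $w(h)\geq w(y)$. However, given $N$, choose $p_j>N$ and set $y$ and all $a_i$ with $i\neq j$ equal to zero. Then $h^N$ maps to $a_j^NX^{jN}\neq0$. So no power of $h$ lies in $yR[\![X]\!]$.
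\end{example}

The same method applies to Witt vectors. Let $V$ be a complete valuation ring of rank one whose fraction field is algebraically closed of characteristic $p>0$, and let $\pi\in V$ be a nonzero nonunit. Then $\Ainf=W(V)$ is a domain, complete with respect to $\x=(p,[\pi])$.

\begin{thm}\label{thm:ainf}
Let $I\subseteq\Ainf$ be generated by $r$ elements, and let $h\in\Ainf$. If $w(h)\geq w(I)$ for all $w\in\Pt(\Ainf)$, then $h^{2r+6}\in I$. The primes of $\Ainf$ are exactly the ideals $P(\U,H)$, with $\U$ an ultrafilter on $\Pt(\Ainf)$.
\end{thm}

\begin{proof}
Fix $N\geq1$, and let $J=I+(p^N,[\pi]^N)$ and $g=h^{r+3}$. Every real valuation satisfies $w(h)\geq w(J)$, because $w(J)=0$ unless $w$ is a point. By Lemma~\ref{lem:real}, $g$ satisfies an equation of integral dependence over $J^{r+2}$, say of degree $d$. Write its coefficients in terms of the $r+2$ generators of $J$, and let $M=N(r+2)d$.

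By Lemma~\ref{lem:dJ}, the first $M$ Witt coordinates of all the elements involved lie in a smooth $\F_p$-subalgebra $C\subseteq V$. Let $B$ be a $p$-adically complete, $p$-torsion-free lift of $C$. Then $B$ is regular Noetherian and has a lift $\phi$ of Frobenius. The direct limit of $B/p^MB$ along $\phi$ is flat over $\Z/p^M$ and reduces to the perfection $C_{\mathrm{perf}}\subseteq V$. It is therefore the subring $W_M(C_{\mathrm{perf}})$ of $\Ainf/p^M\Ainf$.

So there is a map $B\to\Ainf/p^M\Ainf$ along which all our elements lift, in such a way that the equation holds in $B$ modulo $p^M$. Let $\tilde g$ be the lift of $g$, and let $\tilde J$ be generated by the lifts of the $r+2$ generators, with $p^N$ lifted to itself. Since $p^M\in\tilde J^{(r+2)d}$, the element $\tilde g$ is integral over $\tilde J^{r+2}$. By Theorem~\ref{thm:LS}, $\tilde g\in\tilde J$, whence $g\in J$.

As $N$ was arbitrary, $g\in I^{\cl}$, and Lemma~\ref{lem:closure} gives $g^2\in I$. The proof of Theorem~\ref{thm:spec} now gives the last statement.
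\end{proof}

\section{Valuation rings of rank one}\label{sec:rankone}

In this section $(V,\m)$ is a valuation ring of rank one with fraction field $K$, and $S=V[\![X_1,\dotsc,X_n]\!]$. Let $L$ be any complete, algebraically closed extension of $K$ with real-valued valuation $v$, and put $|a|=e^{-v(a)}$. Let
\[
\D=\{z\in L^n\mid v(z_i)>0\text{ for all }i\}.
\]
Each $z\in\D$ gives a point $w_z(f)=v(f(z))$ of $S$. We first show that these points suffice.

\begin{lemma}\label{lem:classical}
Let $I\subseteq S$ be finitely generated and $h\in S$. If $w_z(h)\geq w_z(I)$ for all $z\in\D$, then $w(h)\geq w(I)$ for all $w\in\Pt(S)$. Hence Theorems~\ref{thm:null} and \ref{thm:spec} hold with $\D$ in place of $\Pt(S)$.
\end{lemma}

\begin{proof}
Let $I=(f_1,\dotsc,f_r)$, and suppose that $w(h)<w(I)$. Choose $N$ with $w(h)<Nw(\x)$. Then for all $i$ and $j$,
\begin{equation}\label{eq:strict}
w(1)<w(X_i),\qquad w(h_{<N})<w(X_i^N),\qquad w(h_{<N})<w((f_j)_{<N}).
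\end{equation}
It is enough to find $z\in L^n$ such that \eqref{eq:strict} holds with $w$ replaced by $g\mapsto v(g(z))$. Indeed, then $z\in\D$ and $w_z(h)=w_z(h_{<N})<w_z(I)$.

Let $\p=\{g\in V[X]\mid w(g)=\infty\}$, and let $O_1$ be a valuation ring of $K(X)$ dominating $V[X]_\p$. Extend the valuation that $w$ induces on the residue field of $\p$ to the residue field of $O_1$, and let $O_2\subseteq O_1$ be the composite valuation ring. Then $V[X]\subseteq O_2$, and $b/a$ lies in the maximal ideal of $O_2$ whenever $a,b\in V[X]$ and $w(a)<w(b)$. Since $V$ has rank one, $O_2\cap K$ is $V$ or $K$. In the latter case, compose once more with an extension of $v$ to the residue field of $O_2$; this only enlarges the maximal ideal.

We have obtained a valued field extension of $K$ in which the inequalities \eqref{eq:strict} have a solution, namely $X$. By Robinson's elimination theorem \cite{Rob}, any two algebraically closed valued extensions of $K$ satisfy the same first-order sentences with parameters in $K$. So there is a solution in $L$.
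\end{proof}

When $V$ is complete, duality gives a much better passage to the limit than Lemma~\ref{lem:closure}. We need the Hahn-Banach theorem for spaces of countable type \cite[Theorem 3.16]{vR}: if $K$ is complete and $E$ is a normed $K$-space of countable dimension, then for each $\epsilon>0$, every functional of norm at most $1$ on a subspace of $E$ extends to $E$ with norm at most $1+\epsilon$.

\begin{thm}\label{thm:division}
Suppose that $V$ is complete. Let $I=(f_1,\dotsc,f_r)\subseteq S$ and $h\in S$, and suppose that $|h(z)|\leq\max_i|f_i(z)|$ for all $z\in\D$. Then
\[
\m^2h^{n+k}\subseteq I^k\qquad\text{for all }k\geq1.
\]
\end{thm}

\begin{proof}
Let $\pi,\pi'\in\m$ be nonzero, and put $g=\pi h^{n+k}$. For $N\geq1$ and $w\in\Pt(S)$, Lemma~\ref{lem:classical} gives
\[
w(g)\geq\Bigl(n+k+\frac1N\Bigr)\,w(I+\pi^NS).
\]
So by Proposition~\ref{pr:approx},
\begin{equation}\label{eq:near}
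g\in I^k+\pi^NS+\x^N\qquad\text{for all }N.
\end{equation}

Let $E=K[X_1^{-1},\dotsc,X_n^{-1}]$, normed by the largest absolute value of a coefficient. Let $S$ act on $E$ by multiplying and then deleting every monomial with a positive exponent. For $f\in S$ and $e\in E$, let $\langle f,e\rangle$ be the constant term of $fe$. Then $\langle fb,e\rangle=\langle f,be\rangle$ for $b\in S$, and $f\mapsto\langle f,-\rangle$ identifies $S$ with the set of functionals on $E$ of norm at most $1$.

Let $b_1,\dotsc,b_s$ generate $I^k$. Give $E^s$ the maximum norm, and define $T\colon E\to E^s$ by $Te=(b_1e,\dotsc,b_se)$. Any $e\in E$ is killed by $\x^N$ for large $N$, and for such $N$, \eqref{eq:near} gives
\[
|\langle g,e\rangle|\leq\max\{\|Te\|,\ |\pi|^N\|e\|\}.
\]
Hence $|\langle g,e\rangle|\leq\|Te\|$. So $Te\mapsto\langle g,e\rangle$ is a well-defined functional of norm at most $1$ on $T(E)$. Extend it to a functional $\ell$ on $E^s$ of norm at most $|\pi'|^{-1}$. Then $\pi'\ell$ is given by a tuple $(a_1,\dotsc,a_s)\in S^s$, and
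\[
\langle\pi'g,e\rangle=\sum_i\langle a_i,b_ie\rangle=\Bigl\langle\sum_ia_ib_i,e\Bigr\rangle
\]
for all $e$. Thus $\pi\pi'h^{n+k}=\sum_ia_ib_i\in I^k$.
\end{proof}

\begin{example}
If $V$ is not discrete, then $\m^2=\m$, and the case $k=1$ reads $\m h^{n+1}\subseteq I$. This exponent is optimal. For $0\neq\pi\in\m$, the hypothesis holds with
\[
I=(\pi^{n+1},X_1^{n+1},\dotsc,X_n^{n+1}),\qquad h=\pi X_1\cdots X_n.
\]
But if $0<v(a)<v(\pi)$, the coefficient of $(X_1\cdots X_n)^n$ shows that $ah^n\notin I$.
\end{example}

Let $H^\infty=S\otimes_VK$, normed by the supremum of the absolute values of the coefficients. Taking $h$ constant in Theorem~\ref{thm:division} recovers the theorems of van der Put and Bartenwerfer. For $n=1$ we also see that $h^2\in IH^\infty$, a statement whose complex analogue is false \cite{Tre}. The density of the polydisc comes from letting $k$ tend to infinity. The conjecture of \cite{EM} is the case $n=1$, $K=L$ of the following.

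\begin{thm}\label{thm:corona}
Suppose that $V$ is complete. Let $\phi$ be a nonzero bounded multiplicative seminorm on $H^\infty$, let $f_1,\dotsc,f_s\in H^\infty$, and let $\epsilon>0$. Then there is $z\in\D$ such that
\[
\bigl|\,|f_i(z)|-\phi(f_i)\,\bigr|<\epsilon\qquad\text{for all }i.
\]
That is, the polydisc is dense in the Berkovich spectrum of $H^\infty$.
\end{thm}

\begin{proof}
The function $\omega=-\log\phi$ is a real valuation on $S$ that agrees with $v$ on $V$. It need not be a point. Fix $0\neq\pi\in\m$.

We claim that if $a_j,b_j\in S$ satisfy $\omega(a_j)<\omega(b_j)$ for $1\leq j\leq m$, then some $z\in\D$ satisfies $w_z(a_j)<w_z(b_j)$ for all $j$. Let $h=a_1\cdots a_m$, and let $I$ be generated by the elements $b_j\prod_{i\neq j}a_i$. Then $\omega(h)<\omega(I)$. If we had $w_z(h)\geq w_z(I)$ for all $z$, Theorem~\ref{thm:division} would give
\[
2v(\pi)+(n+k)\omega(h)\geq k\,\omega(I)
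\]
for all $k$, which is false for large $k$. So $w_z(h)<w_z(I)$ for some $z$. Then every $w_z(a_i)$ is finite, and cancelling proves the claim.

After multiplying by a constant, we may assume that each $f_i$ lies in $S$. Let $q$ be a positive integer. If $\omega(f_i)=\infty$, then $\omega(\pi^q)<\omega(f_i)$. Otherwise, let $t_i=\lfloor q\,\omega(f_i)/v(\pi)\rfloor$, so that
\[
\omega(\pi^{t_i})<\omega(\pi f_i^q)\qquad\text{and}\qquad\omega(f_i^q)<\omega(\pi^{t_i+1}).
\]
Choose $z$ satisfying all these inequalities. In the first case $|f_i(z)|<|\pi|^q$, and in the second $w_z(f_i)$ is within $2v(\pi)/q$ of $\omega(f_i)$. Taking $q$ large finishes the proof.
\end{proof}

\section{Chains of prime ideals}\label{sec:chains}

We begin by recalling Arnold's condition \cite{Arn}.

\begin{defn}\label{def:sft}
An ideal $Q$ is \emph{SFT} if there are a finitely generated ideal $J\subseteq Q$ and an integer $N\geq1$ such that $q^N\in J$ for all $q\in Q$. A ring is \emph{SFT} if all its ideals are.
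\end{defn}

An SFT ring clearly has the ascending chain condition on radical ideals.

For a linearly ordered set $\Lambda$, let $\Seg(\Lambda)$ be the set of its initial segments, ordered by inclusion. The supremum of $|\Seg(\Lambda)|$ over all $\Lambda$ with $|\Lambda|\leq\cc$ is denoted $\ded\cc$. If $\kappa$ is infinite and $2^{<\kappa}\leq\cc$, then the eventually zero binary sequences of length $\kappa$, ordered lexicographically, form such a $\Lambda$ with at least $2^\kappa$ initial segments. One may take $\kappa=\aleph_1$, or the least $\kappa$ with $2^\kappa>\cc$. Thus $\ded\cc\geq2^{\aleph_1}$ and $\ded\cc>\cc$. When a ring has an infinite chain of primes, its \emph{dimension} will mean the supremum of the cardinalities of such chains.

The next proof uses lacunary series, as Arnold did, together with the elementary test for Krull dimension of Coquand and Lombardi \cite{CL}.

\begin{prop}\label{pr:chains}
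Let $A$ be complete with respect to an ideal $\x$, and suppose that some ideal $Q\subseteq\x$ is not SFT. Then for every linearly ordered set $\Lambda$ with $|\Lambda|\leq\cc$, there is a chain in $\Spec A$ isomorphic to $\Seg(\Lambda)$.
\end{prop}

\begin{proof}
We first choose $u_1,u_2,\dotsc\in Q$ and integers $1=k_0<k_1<\dotsb$ with
\[
u_j\in\x^{k_{j-1}}\qquad\text{and}\qquad u_j^j\notin J_j:=(u_1,\dotsc,u_{j-1})+\x^{k_j}.
\]
Given the earlier choices, pick $q\in Q$ with $q^{2jk_{j-1}}\notin(u_1,\dotsc,u_{j-1})$, and let $u_j=q^{k_{j-1}}$. By Lemma~\ref{lem:closure}, $u_j^j\notin(u_1,\dotsc,u_{j-1})^{\cl}$, so a suitable $k_j$ exists.

Identify the underlying set of $\Lambda$ with a subset of $\R$, ignoring the order. List the step functions $\R\to\{1,2,\dotsc\}$ with finitely many steps and rational breakpoints as $s_1,s_2,\dotsc$, each one occurring infinitely often. For $\lambda\in\Lambda$, put
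\[
f_\lambda=\sum_{j\geq1}u_j^{s_j(\lambda)},\qquad\text{so that}\qquad f_\lambda\equiv u_j^{s_j(\lambda)}\pmod{J_j}.
\]

Let $\lambda_1<\dots<\lambda_m$ in $\Lambda$, and write $g_i=f_{\lambda_i}$ and $g_0=0$. We claim that there are primes $P_0\subseteq\dots\subseteq P_m$ with $g_l\in P_l\setminus P_{l-1}$ for $1\leq l\leq m$. Define multiplicative sets by $T_m=1+g_mA$ and
\[
T_l=\{g_{l+1}^et+ag_l\mid e\geq0,\ t\in T_{l+1},\ a\in A\}\qquad(0\leq l<m).
\]
An element of $T_0$ has the form
\[
y=g_1^{e_1}\cdots g_m^{e_m}+\sum_{l=1}^ma_l\,g_1^{e_1}\cdots g_l^{e_l}\,g_l.
\]
Choose positive integers $d_m,\dotsc,d_1$ with $d_l>\sum_{i>l}e_id_i$, and let $D=\sum_ie_id_i$. There is $j\geq\max\{D,1\}$ with $s_j(\lambda_i)=d_i$ for all $i$. Modulo $J_j$ we then have $y\equiv u_j^D(1+bu_j)$ for some $b\in A$. Since $1+bu_j$ is a unit and $u_j^D\notin J_j$, we get $y\neq0$.

So some prime $P_0$ misses $T_0$. Suppose that $P_{l-1}$ misses $T_{l-1}$. Then it contains neither $g_l$ nor any element of $T_l$. As $T_l+g_lA=T_l$, the ideal $P_{l-1}+g_lA$ also misses $T_l$, and we enlarge it to a prime $P_l$ that misses $T_l$. This proves the claim.

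Finally, consider the families $(P_\sigma)_{\sigma\in\Seg(\Lambda)}$ of primes with $P_\sigma\subseteq P_\tau$ whenever $\sigma\subseteq\tau$. They form a closed subset of the compact space $\{0,1\}^{A\times\Seg(\Lambda)}$. For each $\lambda$, impose the closed condition that $f_\lambda\in P_\sigma$ exactly when $\lambda\in\sigma$. The conditions for $\lambda_1,\dotsc,\lambda_m$ can be met by taking $P_\sigma=P_l$, where $l$ is the number of $\lambda_i$ in $\sigma$. By compactness they can all be met at once, and then the $P_\sigma$ are distinct.
\end{proof}

\begin{thm}\label{thm:dichotomy}
Let $R$ be any ring and $S=R[\![X_1,\dotsc,X_n]\!]$. Exactly one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $S$ is an SFT ring.
\item For every linearly ordered set $\Lambda$ with $|\Lambda|\leq\cc$, there is a chain in $\Spec S$ isomorphic to $\Seg(\Lambda)$.
\end{enumerate}
In particular, if $S$ has finite dimension, or merely the ascending chain condition on primes, then $S$ is SFT.
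\end{thm}

\begin{proof}
Both cannot hold, since (b) gives an infinite ascending chain of primes. Suppose that (b) fails. By Proposition~\ref{pr:chains}, every ideal of $S$ contained in $\x$ is SFT.

Let $\mathfrak a$ be an ideal of $R$. Since $X_1\mathfrak aS$ is SFT, there are a finitely generated $\mathfrak b\subseteq\mathfrak a$ and an $N$ with $(aX_1)^N\in\mathfrak bS$ for all $a\in\mathfrak a$. Then $a^N\in\mathfrak b$. So $R$ is SFT.

Now let $Q$ be any ideal of $S$. Its image in $R=S/\x$ is SFT. Hence there are a finitely generated $J_1\subseteq Q$ and an $N_1$ with $q^{N_1}\in J_1+(Q\cap\x)$ for all $q\in Q$. Let $J_2$ and $N_2$ witness that $Q\cap\x$ is SFT. Then $q^{N_1N_2}\in J_1+J_2$ for all $q\in Q$.
\end{proof}

To bound chains from above over a valuation ring of arbitrary cardinality, we need to show that a large family of series is redundant up to radical. The idea is borrowed from stability theory in model theory: such a family contains infinitely many independent copies of one series, and a point of the $n$-dimensional polydisc can be special for at most $n$ of them.

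\begin{lemma}\label{lem:redundant}
Let $V$ be a valuation ring of rank one, and let $(f_\alpha)_{\alpha<\cc^+}$ be a family in $S=V[\![X_1,\dotsc,X_n]\!]$. Then there is an infinite set $\Delta$ of indices such that
\[
f_\alpha\in\sqrt{(f_{\alpha_0},\dotsc,f_{\alpha_n})}
\]
whenever $\alpha,\alpha_0,\dotsc,\alpha_n\in\Delta$ are distinct.
\end{lemma}

\begin{proof}
We use the notation of \S\ref{sec:rankone}, choosing $L$ to be spherically complete with value group $\R$. A bar denotes a residue class or a residue field.

Call a subfield $F\subseteq L$ \emph{good} if it is algebraically closed and spherically complete, has value group $\R$, and has cardinality $\cc$. Spherical completeness can be tested on sequences of balls, and $\cc^{\aleph_0}=\cc$. So any subset of $L$ of cardinality at most $\cc$ can be enlarged to a good subfield in $\omega_1$ steps. Choose a chain $(F_\alpha)_{\alpha<\cc^+}$ of subfields, taking unions at limit ordinals, such that $F_0$ and each $F_{\alpha+1}$ are good and $F_{\alpha+1}$ contains the coefficients of $f_\alpha$. Every $F_\alpha$ is algebraically closed of cardinality $\cc$.

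Let $\alpha$ have cofinality $\omega_1$. Every countable subset of $F_\alpha$ lies in an earlier field of the chain, and it follows that $F_\alpha$ is good. Over a spherically complete field, a vector has a nearest point in any finite-dimensional subspace. So the Gram-Schmidt process gives an orthonormal basis $(e_{\alpha j})_j$, finite or countable, of the $F_\alpha$-span of the coefficients of $f_\alpha$. That is, $v(e_{\alpha j})=0$, and the $\bar e_{\alpha j}\in\bar F_{\alpha+1}$ are linearly independent over $\bar F_\alpha$. Expanding each coefficient in this basis, we get
\[
f_\alpha=\sum_je_{\alpha j}\,g_{\alpha j},
\]
where the series $g_{\alpha j}$ have coefficients in the valuation ring of $F_\alpha$, and each monomial occurs in only finitely many of them. Choose among the $\bar e_{\alpha j}$ a transcendence basis $B_\alpha$ for the field they generate over $\bar F_\alpha$. There is $\beta<\alpha$ such that $F_\beta$ contains the coefficients of all the $g_{\alpha j}$, and all the $\bar e_{\alpha j}$ are algebraic over $\bar F_\beta(B_\alpha)$.

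The ordinals of cofinality $\omega_1$ are stationary in $\cc^+$. By Fodor's lemma \cite[Theorem 8.7]{Jech}, a single $\beta$ serves for $\cc^+$ of them. There are only $\cc$ sequences of power series over $F:=F_\beta$. So there is an infinite set $\Delta$ of these ordinals on which $(g_{\alpha j})_j$ is one fixed sequence $(g_j)_j$. Since $B_\alpha\subseteq\bar F_{\alpha+1}$ is algebraically independent over $\bar F_\alpha$, the sets $B_\alpha$ for $\alpha\in\Delta$ are disjoint, and their union is algebraically independent over $\bar F$.

Fix $z\in\D$, and let $E$ be the closure of $F(z)$ in $L$. Then $\bar E$ has transcendence degree at most $n$ over $\bar F$. Call $\alpha\in\Delta$ \emph{special} if $B_\alpha$ is algebraically dependent over $\bar E$. There are at most $n$ special indices. Otherwise, let $B$ be the union of finite dependent subsets of $n+1$ different sets $B_\alpha$. Then $\bar E(B)$ has transcendence degree at most $n+|B|-(n+1)<|B|$ over $\bar F$, which is impossible.

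The elements $g_j(z)$ lie in $E$, and they tend to zero if there are infinitely many. Let $\mu=\min_jv(g_j(z))$. Then $w_z(f_\alpha)\geq\mu$ for all $\alpha\in\Delta$. If $\alpha$ is not special, then $\bar E$ and $\bar F((\bar e_{\alpha j})_j)$ are algebraically disjoint over the algebraically closed field $\bar F$, hence linearly disjoint. So the $\bar e_{\alpha j}$ are linearly independent over $\bar E$, and therefore $w_z(f_\alpha)=\mu$.

Among any $n+1$ distinct indices $\alpha_0,\dotsc,\alpha_n\in\Delta$, at least one is not special. Hence $w_z(f_\alpha)\geq\min_iw_z(f_{\alpha_i})$ for all $\alpha\in\Delta$ and $z\in\D$. Now apply Lemma~\ref{lem:classical} and Theorem~\ref{thm:null}.
\end{proof}

\begin{thm}\label{thm:dim}
Let $V$ be a nondiscrete valuation ring of rank one and $S=V[\![X_1,\dotsc,X_n]\!]$. A linearly ordered set is isomorphic to a chain in $\Spec S$ if and only if it embeds in $\Seg(\Lambda)$ for some $\Lambda$ with $|\Lambda|\leq\cc$. In particular,
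\[
\dim V[\![X_1,\dotsc,X_n]\!]=\ded\cc.
\]
\end{thm}

\begin{proof}
The maximal ideal of $V$ is not SFT, since it has elements of arbitrarily small positive value. So $S$ is not SFT, and ``if'' follows from Theorem~\ref{thm:dichotomy}.

Conversely, let $\mathcal C$ be a chain of primes. For $f\in S$, let $\sigma(f)=\{P\in\mathcal C\mid f\notin P\}$. The set $\Lambda=\{\sigma(f)\mid f\in S\}$ is linearly ordered by inclusion, and $P\mapsto\{\sigma\in\Lambda\mid P\notin\sigma\}$ embeds $\mathcal C$ in $\Seg(\Lambda)$.

Suppose that $|\Lambda|>\cc$. Apply Lemma~\ref{lem:redundant} to $\cc^+$ series with distinct values of $\sigma$. We obtain $f_0,\dotsc,f_{n+1}$ with
\[
\sigma(f_0)\subsetneq\dots\subsetneq\sigma(f_{n+1})\qquad\text{and}\qquad f_{n+1}\in\sqrt{(f_0,\dotsc,f_n)}.
\]
But a prime in $\sigma(f_{n+1})\setminus\sigma(f_n)$ contains $f_0,\dotsc,f_n$ and not $f_{n+1}$, a contradiction.
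\end{proof}

\begin{cor}\label{cor:ainfdim}
Let $\Ainf=W(V)$ be as in \S\ref{sec:null}. Then $\dim\Ainf\geq\ded\cc$. Equality holds if $|V|=\cc$, for instance if the fraction field of $V$ is the tilt of $\mathbb C_p$.
\end{cor}

\begin{proof}
Let $Q$ be generated by the elements $p[a]$ with $a\in\m$. A finitely generated subideal of $Q$ lies in $[b]\Ainf$ for some nonzero $b\in\m$. If $(p[a])^N\in[b]\Ainf$, then $a^N\in bV$, and this fails when $v(a)<v(b)/N$. So $Q$ is not SFT, and Proposition~\ref{pr:chains} applies. If $|V|=\cc$, then $|\Ainf|=\cc$, so the set $\Lambda$ constructed in the preceding proof has cardinality at most $\cc$.
\end{proof}

\section{Questions}

\subsection{\ } What is the best exponent in Theorem~\ref{thm:null}? It lies between $n+1$ and $2n+4$. Is there a constant $d$, depending only on $n$, such that the hypothesis of that theorem gives $h^{d+k}\in I^k$ for all $k$?

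\subsection{\ } Suppose that $R[\![X_1]\!]$ has finite dimension. By Theorem~\ref{thm:dichotomy} it is an SFT ring, so Arnold's theorem is no obstacle to adjoining a second variable. Must $R[\![X_1,X_2]\!]$ have finite dimension?

\subsection{\ } Does equality hold in Corollary~\ref{cor:ainfdim} when $|V|>\cc$?

\end{document}
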